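\documentclass[aps,prl,amssymb,amsmath,twocolumn]{revtex4}

\begin{document}

\title{Photon Mixing in Domain Walls with a Black Microwave Background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newcommand{\md}{{\mathrm{d}}}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}

\begin{abstract}
Photon/para-photon mixing in a scaling network of domain walls can make supernovae mimic recent acceleration at every epoch, but existing wall models remove at least as much light from the CMB as from the supernovae. We show that no time independent frequency filter can cure this, and construct walls whose conversion threshold is proportional to the CMB temperature. The conversion probability, the Hubble diagram and its scatter are found in closed form. At the dimming needed to imitate a cosmological constant, optical colours change by at most 0.022 mag and the flux scatter is below 4\%. If the walls move more slowly than $0.95c$, the CMB deficit falls from one half to less than $4\times10^{-7}$ of the peak brightness. Baryon acoustic oscillations still require real acceleration, but a grey optical opacity which singles out no epoch is compatible with the blackbody spectrum.
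\end{abstract}

\maketitle

The vacuum energy inferred from type Ia supernovae \cite{pantheon} is puzzling both because it is small and because it has overtaken the density of matter only recently. Supernovae measure distance through brightness, so it has long been asked how much of this coincidence could be imitated by a loss of photons on the way to us. The question remains a practical one, since a loss of a few percent is enough to change the present evidence for evolving dark energy \cite{artola}.

The best known proposal is photon/axion mixing in intergalactic magnetic fields \cite{csaki}, where the dimming length has to be matched by hand to the present horizon. Evslin and Fairbairn \cite{ef} removed this tuning by mixing photons with para-photons \cite{okun} inside domain walls. The spacing of a scaling network follows the horizon, so observers at all epochs see the same apparent acceleration. They postulated a conversion probability of one half per wall. Kaloper \cite{kaloper} has recently calculated the conversion in thin walls carrying a mixed Chern-Simons term, and finds it to be independent of frequency below a cutoff and absent above it.

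In both wall models the cosmic microwave background (CMB) is dimmed at least as much as the supernovae, and in \cite{ef} half of it disappears. However, FIRAS limits deviations from a blackbody to $5\times10^{-5}$ of the peak brightness \cite{firas}, and a grey deficit to about $10^{-4}$ \cite{ellis}. There is also a problem of scatter, since a supernova in \cite{ef} is dimmed either by 0.75 mag or not at all. In the axion model the plasma suppresses the conversion of microwaves \cite{csaki2}, an idea which we will borrow. That suppression is only a power of the frequency, and the spectra of the CMB and of quasars together leave little room for it \cite{mirizzi}.

In this letter we construct walls which give the full epoch independent dimming of \cite{ef} without either problem. The new ingredient is a threshold frequency, below which conversion is exponentially small, and which redshifts in the same way as a photon. Light which starts on one side of the threshold then stays on that side. As in \cite{ef} we assume that the walls scale and that crossings obey Poisson statistics. The CMB bound also needs an assumption about wall speeds, which is stated where it is used.

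We take a para-photon $B_\mu$ with field strength $G_{\mu\nu}$ and mass $M$, together with $n$ identical scalars,
\begin{eqnarray}
\mathcal{L}&=&-\frac14F_{\mu\nu}F^{\mu\nu}-\frac14G_{\mu\nu}G^{\mu\nu}+\frac12M^2B_\mu B^\mu\nonumber\\
&&+\sum_{j=1}^n\Big[\frac12(\partial\phi_j)^2-\frac12m^2f^2\sin^2\frac{\phi_j}{f}\nonumber\\
&&\qquad\quad-\,\theta(\phi_j)F_{\mu\nu}\tilde G^{\mu\nu}\Big],
\label{lagr}
\end{eqnarray}
where $\tilde G^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}G_{\rho\sigma}$ and
\begin{equation}
\theta(\phi)=-\frac{2\Theta}{\pi}\arctan\left(\cos\frac{\phi}{f}\right).
\end{equation}
The last term of (\ref{lagr}) is a nonlinear version of the dark axion portal \cite{portal}, and a smooth version of the coupling in \cite{kaloper}. It is a total derivative wherever $\phi_j$ is constant, so outside the walls there is no mixing and there are no millicharges. We take the mass to depend on the CMB temperature $T$ as
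\begin{equation}
M^2\propto T,
\label{track}
\end{equation}
and give a Higgs sector with this property towards the end of the letter.

The vacua $\phi=0$ and $\phi=\pi f$ are exchanged by a symmetry which also reverses $B_\mu$. They are joined by the wall $\cos(\phi/f)=-\tanh m\xi$, where $\xi$ is the normal coordinate. Its tension is $\sigma=2mf^2$, and across it
\begin{equation}
\theta'\equiv\frac{\md\theta}{\md\xi}=\frac{2m\Theta}{\pi}\sech 2m\xi .
\label{profile}
\end{equation}

Let a photon of frequency $\omega$ meet a wall of speed $v$ at an angle $\alpha$ to its normal. The wall is invariant under boosts along itself \cite{huang}, so we may work in a frame where it is at rest and the incidence is normal. The frequency in that frame is
\begin{equation}
q=D\omega,\qquad D=\frac{|\cos\alpha-v|}{\sqrt{1-v^2}} .
\end{equation}
The longitudinal para-photon decouples, and the amplitudes of each circular polarisation obey
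\begin{eqnarray}
A''+q^2A&=&\pm2q\theta'B,\nonumber\\
B''+(q^2-M^2)B&=&\pm2q\theta'A .
\end{eqnarray}
The sign can be absorbed into $B$, so the polarisation of the surviving light is unchanged. We will have $m,M\ll q$ by many orders of magnitude. Writing $(A,B)=e^{iq\xi}(\psi_1,\psi_2)$ we may then drop $\psi''$ in the usual way \cite{rs}, which gives
\begin{equation}
i\psi_1'=\theta'\psi_2,\qquad i\psi_2'=\theta'\psi_1+\frac{M^2}{2q}\psi_2 .
\end{equation}

With the profile (\ref{profile}) this is the two level problem solved by Rosen and Zener \cite{rz}. Define
\begin{equation}
\omega_c=\frac{\pi M^2}{8m},\qquad \eta=\frac12+\frac{i\omega_c}{\pi q},\qquad c=\frac{\Theta}{\pi}.
\end{equation}
Eliminating $\psi_2$ and setting $y=(1+\tanh2m\xi)/2$ gives
\begin{equation}
y(1-y)\frac{\md^2\psi_1}{\md y^2}+(\eta-y)\frac{\md\psi_1}{\md y}+c^2\psi_1=0 .
\end{equation}
An incident photon is the solution ${}_2F_1(c,-c;\eta;y)$, whose value at $y=1$ is $\Gamma(\eta)^2/[\Gamma(\eta-c)\Gamma(\eta+c)]$. Since $\eta^*=1-\eta$, the reflection formula for $\Gamma$ reduces the squared modulus to $1-\sin^2\pi c/\sin^2\pi\eta$. The conversion probability is therefore
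\begin{equation}
p=\sin^2\Theta\,\sech^2\left(\frac{\omega_c}{D\omega}\right).
\label{single}
\end{equation}
It is constant at high frequency and exponentially small at low frequency, where the photon passes through the wall adiabatically. Because of (\ref{track}) we have $\omega_c=\beta T$ with $\beta$ a constant, and so $x\equiv\omega_c/\omega$ {\it is conserved along every ray}.

We now turn to the network. Each scalar gives walls which are crossed of order once per Hubble time, with typical speeds $v\simeq0.4$ \cite{scaling}. We write the total crossing rate as $\nu H$, with $\nu$ a constant of order $n$. The mean number of crossings out to redshift $z$ is then
\begin{equation}
N(z)=\nu\ln(1+z).
\end{equation}
(The linear law used in \cite{ef} does not hold when the physical spacing is proportional to $t$.) For numerical examples we use
\begin{eqnarray}
&\sin^2\Theta=0.01,\qquad\nu=115,\qquad\beta=600,&\nonumber\\
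&M_0=3.5\times10^{-7}\,{\rm eV},\qquad f=20\,{\rm TeV},&
\label{bench}
\end{eqnarray}
where $M_0$ is the mass today. The present threshold is 0.14 eV, and $m=3.4\times10^{-13}$ eV.

Between walls the two states gain a relative phase at the constant rate $M^2/2\omega$. For optical light this amounts to some $10^{17}$ radians per interval, so the phases in different intervals are independent and uniform. They decorrelate over a fractional bandwidth of $10^{-17}$, and any photometric measurement averages over them, as for axions in random domains \cite{grossman}. The difference $R$ between the photon and para-photon probabilities is then multiplied by $1-2p$ at each wall. For Poisson crossings
\begin{equation}
\langle R^k\rangle=\exp\left[N\left\langle(1-2p)^k-1\right\rangle\right],
\end{equation}
where the average on the right is over single crossings. The surviving fraction is $(1+R)/2$. Taking $k=1,2$ we find its mean and its standard deviation between lines of sight,
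\begin{eqnarray}
P_{\gamma\to\gamma}&=&\frac12\left(1+e^{-2\tau}\right),\label{mean}\\
\frac{\delta P}{P_{\gamma\to\gamma}}&=&\frac{\sqrt{e^{4N\langle p^2\rangle}-1}}{1+e^{2\tau}},\label{scatter}
\end{eqnarray}
where the optical depth $\tau=N\langle p\rangle$ is given by
\begin{eqnarray}
&\tau=\kappa\,W(x)\ln(1+z),&\nonumber\\
&\kappa=\nu\sin^2\Theta,\qquad W(x)=\left\langle\sech^2(x/D)\right\rangle .&
\end{eqnarray}

The luminosity distance is increased by $P_{\gamma\to\gamma}^{-1/2}$. In a flat matter dominated universe an observer who measures a Hubble constant $H_0$ thus finds
\begin{equation}
H_0d_L=2\left(1+z-\sqrt{1+z}\right)\sqrt{\frac{2}{1+(1+z)^{-2\kappa W}}}\,.
\label{dl}
\end{equation}
The right hand side depends only on $z$ and $\omega/T$, and not on the time of observation. Far above the threshold $W=1$, and expanding in $z$ shows that every observer infers the deceleration parameter $q_0=\frac12-\kappa$. The parameters (\ref{bench}) give $\kappa=1.15$. Table \ref{sn} shows that (\ref{dl}) then stays within 0.03 mag of the concordance model out to $z=1.5$.

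\begin{table}[h]
\begin{tabular}{lcccccc}
\hline\hline
$z$ & 0.1 & 0.25 & 0.5 & 1.0 & 1.5 & 2.0\\
\hline
$\Omega_M=1/3$, $\Omega_\Lambda=2/3$ & 0.10 & 0.22 & 0.37 & 0.56 & 0.66 & 0.72\\
$\Omega_M=1$ with walls & 0.11 & 0.24 & 0.39 & 0.55 & 0.63 & 0.67\\
\hline\hline
\end{tabular}
\caption{\label{sn}Magnitudes relative to a transparent universe with $\Omega_M=1$. The last row is equation (\ref{dl}) with $\kappa=1.15$ and $W=1$. This is a comparison of formulae and not a fit to data.}
\end{table}

The departure from grey dimming can be bounded for any distribution of wall speeds. Isotropically oriented walls of speed $v$ are crossed at a rate proportional to $|\cos\alpha-v|$, whose integral over $\cos\alpha$ is $1+v^2$. At most two values of $\cos\alpha$ give the same $D$, so the probability density of $D$ is at most $2D(1-v^2)/(1+v^2)\le2D$. Now $1-\sech^2(x/D)\le\min(1,x^2/D^2)$. This does not increase with $D$, so its average is largest when the density equals $2D$ on $0\le D\le1$. Hence for $x<1$
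\begin{equation}
0\le1-W(x)\le x^2\left(1+2\ln\frac1x\right).
\end{equation}
At observed wavelengths below $1\,\mu$m we have $x<0.114$ and so $W>0.93$. By (\ref{mean}) the dimming in magnitudes obeys
\begin{equation}
\frac{\md\,\Delta{\rm mag}}{\md\ln\tau}=\frac{2.5}{\ln10}\,\frac{2\tau}{1+e^{2\tau}}<0.303 .
\end{equation}
All such bands therefore lie within $0.303\ln(1/0.93)=0.022$ mag of the grey limit and of each other, whatever the redshift of the source.

The scatter follows from (\ref{scatter}) and $N\langle p^2\rangle\le\tau\sin^2\Theta$. With $p=1/2$ as in \cite{ef} it reaches 35\%, far more than is observed \cite{pantheon}. With $\sin^2\Theta=0.01$ it peaks near $\tau=0.37$ and is always below 4\%. This is our reason for using many weak walls.

CMB photons cross the same walls, and do so for much longer. In a plasma $M^2$ is replaced in (\ref{single}) by $|M^2-\omega_p^2|$, where $\omega_p^2=3\times10^{-28}(1+z)^3\,{\rm eV}^2$ at full ionisation. For the parameters (\ref{bench}) the two terms are equal only once, at $z_r=2\times10^7$. Distortions made at early times are thermalised, being damped by a factor $\exp[-(z/2\times10^6)^{5/2}]$ \cite{husilk}. The spectrum therefore records only the losses at $z<5\times10^6$. This interval lasts $L=15.4$ e-folds, and throughout it $\omega_p^2\le M^2/16$. We use the same $\kappa$ in the radiation era, a different value simply rescaling the results.

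Suppose that no wall is faster than $v_*$, so that $D\le D_*=\sqrt{(1+v_*)/(1-v_*)}$. Put $u=\omega/T$ and $b=15\beta/(16D_*)$. Then $1-P_{\gamma\to\gamma}\le\tau\le4\kappa Le^{-2b/u}$. The Planck function $u^3/(e^u-1)$ has a maximum of 1.42, so the loss of intensity obeys
\begin{equation}
\frac{|\Delta I|}{I_{\rm peak}}\le\frac{4\kappa L}{1.42}\,\max_u\frac{u^3e^{-2b/u}}{e^u-1}.
\label{cmb}
\end{equation}
For large $b$ the maximum is at $u=(3+\sqrt{9+8b})/2$. Taking $v_*=0.95$ gives $b=90$ and $u=15$, the maximum is $15^3e^{-27}=6.3\times10^{-9}$, and
\begin{equation}
|\Delta I|/I_{\rm peak}<4\times10^{-7}.
\label{result}
\end{equation}
This is six orders of magnitude below the deficit in \cite{ef} and two below the FIRAS limit. By (\ref{scatter}) the variance between lines of sight is at most $N\langle p^2\rangle$, so the anisotropy induced after last scattering obeys the same bound divided by $\sqrt N$.

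For the spectrum alone a sharp limit on the speed is not needed. Using $\sech^2s\le1.14/s^4$ and $u^7/(e^u-1)\le752$ in the same calculation gives
\begin{equation}
|\Delta I|/I_{\rm peak}<1.1\times10^{-7}\langle D^4\rangle .
\label{moment}
\end{equation}
FIRAS is then satisfied for $\langle D^4\rangle\lesssim400$, to be compared with $1/3$ for walls at rest.

The resonance at $z_r$ has effects of its own, as for kinetically mixed photons \cite{chluba}. Near it $r=\omega_p^2/M^2$ falls as $a^{-2}$, and for $x\gg D$ the optical depth is
\begin{equation}
\tau_r=\kappa\int\frac{\md r}{2r}\left\langle\sech^2\frac{x(1-r)}{D}\right\rangle\simeq\frac{\kappa\langle D\rangle u}{\beta}.
\end{equation}
The energy weighted mean of $u$ is 3.83, so a fraction $\delta=3.83\,\kappa\langle D\rangle/\beta$ of the photon energy becomes dark radiation. Photons carry the energy of 4.40 neutrino species, and therefore
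\begin{equation}
\Delta N_{\rm eff}\simeq(4.40+3.04)\,\delta=0.055\,\langle D\rangle .
\end{equation}
Averaging over angles gives $\langle D\rangle=(\frac23+2v^2)/[(1+v^2)\sqrt{1-v^2}]$, which is 0.93 at $v=0.4$. The result is well within the measured $N_{\rm eff}=2.99\pm0.17$ \cite{planck}. The loss at $z_r$ is also patchy, with a variance of order $\delta\sin^2\Theta$. The later mixing of these patches \cite{khatri} can leave a chemical potential, which we estimate to be at most of order $0.2\,\delta\sin^2\Theta\sim10^{-5}$. The limit is $9\times10^{-5}$ \cite{firas}.

One may ask whether a threshold which moves is really necessary. Consider any two state mixing whose optical depth per e-fold $K(\omega)\ge0$ is an arbitrary function of the local frequency, but has not changed since $z=10^4$. Let the para-photons be initially scarce, as the limits on dark radiation require. Light received at frequency $\omega$ then obeys (\ref{mean}) with
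\begin{equation}
\tau=\int_\omega^{(1+z)\omega}K(\omega')\,\frac{\md\omega'}{\omega'} .
\end{equation}
Blue light from a supernova at $z=1$ passes from 2.8 eV to 1.4 eV, and table \ref{sn} requires $P_{\gamma\to\gamma}\simeq0.6$. But every CMB photon received above 0.3 meV has passed through the same range of energies since $z=10^4$, during which time Thomson scattering has done little but change its direction. It follows that $0.5\le P_{\gamma\to\gamma}\le0.6$ for all $u\ge1.3$. This cannot be hidden in a change of temperature. The ratio of two Planck spectra is $(e^{su}-1)/(e^u-1)$, and if it is at most 0.6 at $u=1.3$ then $s<0.74$ and it is below 0.27 at $u=5$.

No fixed filter will therefore work, however sharp. Among thresholds $\omega_c\propto T^k$, those with $k<1$ expose the CMB in the past and those with $k>1$ expose it in the future. Only $k=1$ shows all observers the same sky.

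The walls must also be light enough to have no visible gravitational effect, which for one network means $\sigma\lesssim(0.93\,{\rm MeV})^3=8\times10^{17}\,{\rm eV}^3$ \cite{zeldovich}. For $n=200$ the sum of all the tensions is
\begin{equation}
n\sigma=2nmf^2\simeq5\times10^{16}\,{\rm eV}^3 .
\end{equation}
So low a value of $f$ is possible because $\theta$ is stationary in the vacuum, where the leading interaction is $\Theta\phi^2F\tilde G/(2\pi f^2)$. Adding the species in quadrature gives a coefficient $1/(8\Lambda^2)$ with $\Lambda\simeq15$ TeV. Supernova cooling requires only $\Lambda\gtrsim3$ TeV for the similar operator $\phi^2F^2/(8\Lambda^2)$ \cite{olive}. For the same reason the scalar radiation shed by the walls should be harmless. It has $\phi^2/f^2\sim H/m$, so on dimensional grounds it converts photons at a rate $\Theta^2H^2/m$ per species, against $\Theta^2H$ for the walls.

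It remains to obtain (\ref{track}). Para-photon masses induced by a hidden plasma have been studied before \cite{berlin}, but their squares fall as $T^2$ or $T^3$. We use instead Weinberg's observation that a thermal bath can break a symmetry \cite{weinberg}. Let $M=e'h$, where $h$ is the modulus of a hidden Higgs field, and let a real scalar $S$ form a bath at temperature $T'\propto T$. We take
\begin{equation}
V=\frac{\lambda}{4!}S^4-\frac{g^2}{2}h^2S^2+\frac{h^6}{6\Lambda_h^2},
\end{equation}
which is bounded below. The bare masses and the $h^4$ term are tuned to be negligible. As long as $g^2h^2$ is much less than the thermal mass squared $\lambda T'^2/24$ of $S$, we have $\langle S^2\rangle=T'^2/12$ to leading order in $\lambda$. The minimum is then at $h^4=g^2\Lambda_h^2T'^2/12$, so that
\begin{equation}
M^2=\frac{e'^2g\Lambda_hT'}{\sqrt{12}},\qquad
\beta=\frac{\pi e'^2g\Lambda_h}{8\sqrt{12}\,m}\,\frac{T'}{T}.
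\end{equation}
The field follows this minimum because its mass $gT'/\sqrt3$ is far larger than $H$. The values (\ref{bench}) result from $e'=g=10^{-12}$, $\Lambda_h=7\times10^{18}$ GeV and $T'=T/4$. The bath adds 0.01 to $N_{\rm eff}$, and the para-photons made at $z_r$ only shift the coefficient of $T'^2$ slightly. For $\lambda\sim1$ the scaling persists until the universe has grown a hundred times larger than it is now. The expression for $\beta$ contains neither the present age nor the present density of the universe.

To summarise, walls with a threshold proportional to $T$ dim supernovae on the scale of the horizon at every epoch, with little scatter or change of colour, and leave the CMB black. To our knowledge no earlier model does all of these things. There is also a distinctive signature. The spectra of distant sources should show a smooth step in the infrared, near $2\pi/\omega_c\simeq9\,\mu$m for our parameters. Its depth grows with redshift, but its {\it observed} wavelength is the same for all sources.

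The construction has its costs. It needs of order a hundred scalars, a tuned Higgs potential, and a reheating temperature low enough that the $\phi_j$ and $B_\mu$ are not thermalised. An observer at an earlier time must use proportionally bluer light to see grey dimming. We have assumed the formation and statistics of the network, and have not derived them. In particular, collapsing walls briefly reach large Lorentz factors, and we have not shown that these are rare enough in a real network for (\ref{result}) or (\ref{moment}) to be sufficient.

Finally, the model does not remove the need for dark energy. Baryon acoustic oscillations measure distances without using fluxes, and they exclude a matter dominated universe whatever dims the supernovae. We took $\kappa=1.15$ in order to pass the photometric and CMB tests at the full strength proposed in \cite{ef}. For small $\kappa$, in any background with constant $\nu$, equation (\ref{mean}) gives $d_L=(1+z)^{2+\epsilon}d_A$ with $\epsilon\simeq\kappa/2$, which is the form used in tests of distance duality. Combining DESI and DES data, reference \cite{artola} finds $\epsilon=-0.029\pm0.015$ with a cosmological constant and $\epsilon=0.025\pm0.033$ with evolving dark energy, the latter allowing $\kappa\lesssim0.2$. The much stronger microwave limits carry over to supernovae only if the opacity is the same in both bands \cite{tiwari}. The walls described here are grey throughout the optical and still escape those limits, so an opacity of this size has to be tested at optical and infrared wavelengths.

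\begin{thebibliography}{99}
\bibitem{pantheon} D.~Brout {\it et al.}, Astrophys. J. {\bf 938}, 110 (2022).
\bibitem{artola} M.~Artola, S.~Fay and L.~Perivolaropoulos, arXiv:2610.16496.
\bibitem{csaki} C.~Cs\'aki, N.~Kaloper and J.~Terning, Phys. Rev. Lett. {\bf 88}, 161302 (2002).
\bibitem{ef} J.~Evslin and M.~Fairbairn, arXiv:hep-ph/0507020.
\bibitem{okun} L.~B.~Okun, Sov. Phys. JETP {\bf 56}, 502 (1982); B.~Holdom, Phys. Lett. B {\bf 166}, 196 (1986).
\bibitem{kaloper} N.~Kaloper, arXiv:2602.20248.
\bibitem{firas} D.~J.~Fixsen {\it et al.}, Astrophys. J. {\bf 473}, 576 (1996).
\bibitem{ellis} G.~F.~R.~Ellis, R.~Poltis, J.-P.~Uzan and A.~Weltman, arXiv:1301.1312.
\bibitem{csaki2} C.~Cs\'aki, N.~Kaloper and J.~Terning, Phys. Lett. B {\bf 535}, 33 (2002).
\bibitem{mirizzi} A.~Mirizzi, G.~G.~Raffelt and P.~D.~Serpico, Phys. Rev. D {\bf 72}, 023501 (2005); L.~\"Ostman and E.~M\"ortsell, JCAP {\bf 0502}, 005 (2005).
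\bibitem{portal} K.~Kaneta, H.-S.~Lee and S.~Yun, Phys. Rev. Lett. {\bf 118}, 101802 (2017).
\bibitem{huang} M.~C.~Huang and P.~Sikivie, Phys. Rev. D {\bf 32}, 1560 (1985).
\bibitem{rs} G.~Raffelt and L.~Stodolsky, Phys. Rev. D {\bf 37}, 1237 (1988).
\bibitem{rz} N.~Rosen and C.~Zener, Phys. Rev. {\bf 40}, 502 (1932).
\bibitem{scaling} T.~Garagounis and M.~Hindmarsh, Phys. Rev. D {\bf 68}, 103506 (2003); C.~J.~A.~P.~Martins, I.~Yu.~Rybak, A.~Avgoustidis and E.~P.~S.~Shellard, Phys. Rev. D {\bf 93}, 043534 (2016).
\bibitem{grossman} Y.~Grossman, S.~Roy and J.~Zupan, Phys. Lett. B {\bf 543}, 23 (2002).
\bibitem{husilk} W.~Hu and J.~Silk, Phys. Rev. D {\bf 48}, 485 (1993).
\bibitem{chluba} J.~Chluba, B.~Cyr and M.~C.~Johnson, arXiv:2409.12115.
\bibitem{planck} N.~Aghanim {\it et al.} [Planck Collaboration], Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{khatri} R.~Khatri, R.~A.~Sunyaev and J.~Chluba, Astron. Astrophys. {\bf 543}, A136 (2012).
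\bibitem{zeldovich} Ya.~B.~Zeldovich, I.~Yu.~Kobzarev and L.~B.~Okun, Sov. Phys. JETP {\bf 40}, 1 (1974); A.~Lazanu, C.~J.~A.~P.~Martins and E.~P.~S.~Shellard, arXiv:1505.03673.
\bibitem{olive} K.~A.~Olive and M.~Pospelov, arXiv:0709.3825.
\bibitem{berlin} A.~Berlin, J.~A.~Dror, X.~Gan and J.~T.~Ruderman, arXiv:2211.05139.
\bibitem{weinberg} S.~Weinberg, Phys. Rev. D {\bf 9}, 3357 (1974). For a cosmological use of a negative portal coupling see S.~Ramazanov, E.~Babichev, D.~Gorbunov and A.~Vikman, Phys. Rev. D {\bf 105}, 063530 (2022).
\bibitem{tiwari} Y.~Tiwari, U.~Upadhyay, S.-J.~Wang and V.~Poulin, arXiv:2607.08654.
\end{thebibliography}

\end{document}
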